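\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\def\CC{\mathbf{C}}
\def\GL{{\rm GL}}
\def\Hom{{\rm Hom}}
\def\Gal{{\rm Gal}}
\def\tr{\operatorname{tr}}
\def\supp{\operatorname{supp}}
\def\Gt{\widetilde{G}}
\def\pit{\widetilde{\pi}}
\def\GA{\mathcal{G}}
\def\Oo{\mathcal{O}}
\def\kk{\boldsymbol{k}}
\def\ee{\boldsymbol{e}}
\def\ff{\boldsymbol{f}}
\def\KK{\mathbf{K}}
\def\TT{\boldsymbol{\Theta}}

\title[Explicit metaplectic correspondence]{An explicit metaplectic correspondence for $\GL_r$, up to unramified twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

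\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field and let $\Gt$ be a Kazhdan--Patterson cover of $G=\GL_r(F)$, of degree $n$ prime to $p$. Flicker and Kazhdan attached to each genuine discrete series representation $\pit$ of $\Gt$ a discrete series representation $\pi$ of $G$, by means of a character relation. We compute the inertial class of $\pi$ from the types contained in $\pit$. The simple character is raised to the power $n$, and so is the tame parameter once $\beta$-extensions are suitably normalized. There is no condition on the rank or on the depth, and neither representation has to be cuspidal. The proof uses cuspidal test functions and, as in the work of S\'echerre and Stevens on the Jacquet--Langlands correspondence, a Zsigmondy prime. The same description holds for Savin's covers.
\end{abstract}

\maketitle

\noindent 2020 Mathematics Subject Classification: 22E50, 11F70.

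\noindent Keywords and Phrases: Metaplectic correspondence, Simple type, Endo-class, Congruences mod $\ell$, Zsigmondy prime.

\section{Introduction}

\subsection{}

Let $F$ be a finite extension of $\mathbf{Q}_p$ containing the $n$-th roots of unity, and let $\Gt$ be one of the $n$-fold covers of $G=\GL_r(F)$ constructed by Kazhdan and Patterson \cite{KP}. The metaplectic correspondence, due to Flicker \cite{Fl} for $r=2$ and to Flicker and Kazhdan \cite{FK} in general, is a map
\[
\pit\mapsto\pi
\]
from genuine discrete series representations of $\Gt$ to discrete series representations of $G$. It compares the character of $\pi$ at $x$ with that of $\pit$ above $x^n$. We call $\pi$ the \emph{lift} of $\pit$. Composing with the local Langlands correspondence for $G$ gives $\pit$ its Langlands parameter.

The existence of the lift is proved with the trace formula, which does not say what $\pi$ is. We assume throughout that $p$ does not divide $n$. Representations on both sides can then be built from simple types: for $G$ by Bushnell and Kutzko \cite{BK}, and for $\Gt$ by Zou \cite{Z2}. The problem is to read the type of $\pi$ off the type of $\pit$.

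Blondel constructed the cuspidal representations for $r=2$ and computed their characters \cite{B1}, and studied cuspidal representations of depth zero in higher rank \cite{B2}. The Iwahori-spherical case is governed by Hecke algebra isomorphisms, as in Savin's work \cite{Sa}. Zou \cite{Z1} described the behaviour of the correspondence on segments. As far as we know, no description in terms of types was available for $r\geqslant3$ in positive depth.

For the Jacquet--Langlands correspondence, the analogous problem was solved up to unramified twist by the work of Bushnell--Henniart \cite{BHJL}, S\'echerre--Stevens \cite{SS} and Dotto \cite{Do}. One difficulty is specific to covers. The map $x\mapsto x^n$ does not preserve centralizers, and for this reason a cuspidal representation can have a non-cuspidal lift in a way that depends on $n$.

\subsection{}

The cover splits uniquely over every pro-$p$ subgroup, so it makes sense to say that a simple character $\theta$ of $G$ occurs in $\pit$. The power $\theta^n$ is again a simple character, and this defines a permutation $\TT\mapsto\TT^n$ of the set of endo-classes. Our first result is Theorem \ref{wild}.

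\begin{thA}
Let $\pit$ be a genuine discrete series representation of $\Gt$, with lift $\pi$. A maximal simple character $\theta$ occurs in $\pit$ if and only if $\theta^n$ occurs in $\pi$. In particular $\pit$ has an endo-class $\TT$, and the endo-class of $\pi$ is $\TT^n$.
\end{thA}

Fix such a $\theta$. It comes with a finite group $\GL_m(\ee)$ and an extension $\kk$ of $\ee$ of degree $m$. A choice of $\beta$-extension turns $\pit$ into a representation of $\GL_m(\ee)$, whose constituents are classified by Green's theory. This leads to the notion of a \emph{parameter} of $\pit$, which is a character $\alpha$ of $\kk^\times$ (Definition \ref{defpar}). If $\pit$ is cuspidal and contains the type $\kappa\otimes\sigma$, the Green parameter of $\sigma$ is a parameter of $\pit$.

Likewise $\pi$ determines a $\Gal(\kk/\ee)$-orbit $[\xi]$ of characters of $\kk^\times$. The pair $(\theta^n,[\xi])$ determines $\pi$ up to unramified twist. We use the normalized $\beta$-extensions of Paragraph \ref{glaub} on both sides. Our second result is Theorem \ref{main}.

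\begin{thB}
The representation $\pit$ has a parameter, and $[\xi]=[\alpha^n]$ for every parameter $\alpha$ of $\pit$.
\end{thB}

For instance, $\pi$ is cuspidal exactly when the orbit of $\alpha^n$ has $m$ elements. Corollary \ref{cons} gives further consequences, including the restriction of the Langlands parameter to wild inertia. Section \ref{savin} extends both theorems to Savin's covers.

We do not determine the unramified twist, and we say nothing about covers of degree divisible by $p$.

\subsection{}

The use of a Zsigmondy prime comes from S\'echerre and Stevens \cite{SS}, who rely on congruence results of Dat \cite{Da} and M\'{\i}nguez--S\'echerre \cite{MS}. Their method has two parts. First, congruences modulo the primes $\ell\neq p$, taken together, link all representations with a given endo-class. Thus the wild part of a correspondence can be studied on cuspidal representations. Second, a prime supplied by Zsigmondy's theorem gives access to regular tame data, from which the singular data are recovered. For linear groups, links of this kind are now understood in terms of blocks over $\overline{\mathbf{Z}}[1/p]$, see \cite{HKSS,DF}.

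We work with test functions instead of representations, so that no modular representation theory of $\Gt$ is needed. The elements which are $\ell$-regular for every $\ell\neq p$ are the pro-unipotent ones. All cuspidal types built on $\theta$ have the same trace on them, namely their common Brauer character. This function is well behaved under $x\mapsto x^n$, and it detects $\theta$ in every discrete series representation. That proves Theorem A.

For Theorem B we add test functions supported on elements whose finite order part is $\ell$-singular, for a Zsigmondy prime $\ell$. At such elements the power map preserves centralizers.

Three other ingredients are borrowed. The evaluation of types at these elements through the Glauberman correspondence is due to Bushnell and Henniart \cite{BH3,BHJL}. The normalization of $\beta$-extensions by a symplectic sign character appears in Dotto's work \cite{Do}. Lemma \ref{zsig} is a variant of a theorem of Silberger and Zink \cite{SZ}.

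\section{Notation}

We write $\Oo$ for the ring of integers of $F$, $\ff$ for its residue field and $q$ for the cardinality of $\ff$. The integer $n\geqslant2$ divides $q-1$. Representations are smooth and complex, and \emph{discrete series} means irreducible and essentially square integrable.

We identify the kernel $\mu_n$ of $\Gt\to G$ with a subgroup of $\CC^\times$. A representation of $\Gt$ is \emph{genuine} if $\mu_n$ acts through this inclusion. The cover splits over $\GL_r(\Oo)$ by \cite{KP}, hence over every compact subgroup of $G$. Two splittings differ by a homomorphism to $\mu_n$, so they agree on pro-$p$ subgroups.

Given $x\in G$, we write $x^{[n]}$ for the $n$-th power of any element of $\Gt$ above $x$. The map $x\mapsto x^{[n]}$ commutes with conjugation. If $\mathbf{s}$ is a splitting over a subgroup containing $x$, then $x^{[n]}=\mathbf{s}(x^n)$.

An element $x\in G$ is \emph{compact} if it lies in a compact subgroup, and \emph{pro-unipotent} if it lies in a pro-$p$ subgroup. A compact element is uniquely a commuting product $x_sx_u$, with $x_s$ of finite order prime to $p$ and $x_u$ pro-unipotent. We call it \emph{$n$-generic} if $x_s$ and $x_s^n$ have the same centralizer in $G$.

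Finally, we fix an automorphism $\gamma$ of $\CC$ such that $\gamma(z)=z^n$ for all roots of unity $z$ of $p$-power order.

\section{Preliminaries}

\subsection{}\label{simple}

Let $[\mathfrak a,\beta]$ be a simple stratum in ${\rm M}_r(F)$, put $E=F[\beta]$, and let $B\simeq{\rm M}_m(E)$ be the centralizer of $E$. Assume that $\mathfrak a\cap B$ is a maximal order, which we identify with ${\rm M}_m(\Oo_E)$. The stratum defines compact open subgroups $H^1\subseteq J^1\subseteq J$ of $G$, of which the first two are pro-$p$, and
\[
J/J^1\simeq\GA=\GL_m(\ee),
\]
where $\ee$ is the residue field of $E$, of cardinality $q_E$. A simple character $\theta$ of $H^1$ is then called \emph{maximal}. We allow the depth zero case, in which $E=F$ and $\theta$ is trivial.

We use the following facts from \cite[Chapters 5 and 6]{BK} and \cite{BHI}.
\begin{enumerate}
\item There is a unique irreducible representation $\eta$ of $J^1$ containing $\theta$. Its intertwining set is $J^1B^\times J^1$, and its nonzero intertwining spaces have dimension $1$.
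\item The $\beta$-extensions, that is, the extensions of $\eta$ to $J$ intertwined by $B^\times$, form one orbit under twisting by the characters $\chi\circ\det$ of $\GA$. Exactly one of them, denoted $\kappa_0$, has determinant of $p$-power order.
\item If $\kappa$ is a $\beta$-extension and $\sigma$ is an irreducible cuspidal representation of $\GA$, every irreducible representation of $G$ containing $\kappa\otimes\sigma$ is cuspidal.
\item Two maximal simple characters which intertwine in $G$ are conjugate in $G$.
\end{enumerate}

Simple characters are defined relative to an additive character $\psi$ of $F$, which $\gamma$ changes into $x\mapsto\psi(nx)$. Hence $\theta^n=\theta^\gamma$ is a maximal simple character for the stratum $[\mathfrak a,n\beta]$, which has the same groups $H^1$, $J^1$ and $J$. The map $\theta\mapsto\theta^n$ is bijective and preserves intertwining. It induces the permutation $\TT\mapsto\TT^n$ of the introduction.

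\subsection{}\label{glaub}

Fix an unramified extension $L$ of $E$ of degree $m$ in $B$, with $\Oo_L\subseteq\mathfrak a$. Let $\kk$ be its residue field, $K$ the maximal unramified extension of $F$ in $L$, and $N=[K:F]$. We identify $\kk^\times$ both with the group of roots of unity of order prime to $p$ in $K$ and with its image in $\GA$. An element $\zeta\in\kk^\times$ is \emph{regular} if $F[\zeta]=K$, that is, if it generates $\kk$ over $\ff$.

Let $G_K$ be the centralizer of $K$ in $G$ and put $J^1_K=J^1\cap G_K$. Then $J\cap G_K=\kk^\times J^1_K$. The restriction $\theta_K$ of $\theta$ to $H^1\cap G_K$ is a maximal simple character of $G_K$, attached to the field $K[\beta]=L$, see \cite{BH1}. Its finite group is $\GL_1(\kk)$. So, by (3), every irreducible representation of $G_K$ containing $\theta_K$ is cuspidal. Write $\eta_K$ for the irreducible representation of $J^1_K$ containing $\theta_K$.

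By the Glauberman correspondence and the theory of symplectic signs \cite[\S\S3, 5]{BH3}, there are a sign $\epsilon_0$ and a character $\epsilon$ of $\kk^\times$ of order at most $2$ such that
\begin{equation}\label{sign}
\tr\kappa_0(\zeta u)=\epsilon_0\,\epsilon(\zeta)\,\tr\eta_K(u),\qquad \zeta\text{ regular},\ u\in J^1_K.
\end{equation}
This identity determines $\epsilon$. Indeed $\epsilon$ is trivial if $p=2$, and if $p$ is odd, a generator of $\kk^\times$ and its square are both regular.

Write $\epsilon=\chi\circ{\rm N}_{\kk/\ee}$ with $\chi^2=1$. The \emph{normalized} $\beta$-extension of $\theta$ is
\[
\kappa=\kappa_0\otimes(\chi\circ\det).
\]
It satisfies $\tr\kappa(\zeta u)=\epsilon_0\tr\eta_K(u)$ for $\zeta$ and $u$ as in \eqref{sign}. From now on $\kappa$ and $\kappa'$ denote the normalized $\beta$-extensions of $\theta$ and $\theta^n$.

\begin{lemm}\label{adams}
We have $\kappa'=\kappa^\gamma$. Moreover $\tr\kappa'(x)=\tr\kappa(x^n)$ in each of the following cases:
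\begin{enumerate}
\item[(a)] $x\in J$ is pro-unipotent;
\item[(b)] $x=\zeta u$, where $u\in J^1_K$ and $\zeta^n$ is regular.
\end{enumerate}
\end{lemm}

\begin{proof}
The representation $\kappa_0^\gamma$ is a $\beta$-extension of $\theta^n$ whose determinant has $p$-power order. Applying $\gamma$ to \eqref{sign} shows that $\theta^n$ has the same $\epsilon_0$ and $\epsilon$ as $\theta$. Thus $\kappa'=\kappa^\gamma$.

In case (a), the eigenvalues of $\kappa(x)$ have $p$-power order, so $\gamma$ raises them to the power $n$. In case (b), both $\zeta$ and $\zeta^n$ are regular. The same remark about eigenvalues, applied to $\eta_K(u)$, gives
\[
\tr\kappa'(\zeta u)=\gamma(\epsilon_0\tr\eta_K(u))=\epsilon_0\tr\eta_K(u^n)=\tr\kappa(\zeta^nu^n).\qedhere
\]
\end{proof}

\subsection{}\label{finite}

We recall some results of Green \cite{Gr}, in the language of \cite{DL}. Let $X$ be the group of characters of $\kk^\times$, and write $[\alpha]$ for the $\Gal(\kk/\ee)$-orbit of $\alpha\in X$. We regard $X$ as a subgroup of the direct limit, along norm maps, of the character groups of the multiplicative groups of the finite extensions of $\ee$.

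An irreducible cuspidal representation of $\GL_d(\ee)$ corresponds to a Galois orbit of $d$ elements of this limit. For an irreducible representation $\sigma$ of $\GA$, let $\supp\sigma$ be the union, with multiplicities, of the orbits attached to its cuspidal support. It is a multiset with $m$ elements. Twisting $\sigma$ by $\chi\circ\det$ multiplies each element by $\chi$. We write $(\supp\sigma)^n$ for the multiset of $n$-th powers.

Let $R_\alpha$ be the Deligne--Lusztig character of $\GA$ attached to $\alpha\in X$. It depends only on $[\alpha]$, and
\begin{equation}\label{series}
\langle\sigma,R_\alpha\rangle\neq0\quad\Rightarrow\quad
\supp\sigma=\big(\alpha,\alpha^{q_E},\dots,\alpha^{q_E^{m-1}}\big).
\end{equation}
If $[\alpha]$ has $m$ elements, then $(-1)^{m-1}R_\alpha$ is an irreducible cuspidal character.

To a finite dimensional representation $V$ of $\GA$ we attach the function
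\[
t_V=\sum_{\alpha\in X}\langle V,R_\alpha\rangle\,\alpha
\]
on $\kk^\times$. Let $\phi_1$ be the Green function, that is, the common restriction of the $R_\alpha$ to unipotent elements, extended by zero. It equals $|X|^{-1}\sum_\alpha R_\alpha$. For a regular $\zeta$, let $\phi_\zeta$ be the characteristic function of its conjugacy class in $\GA$. (If $1$ is regular then $m=1$, and the two definitions agree.) Since $t_V(\zeta)=\tr V(\zeta)$ for regular $\zeta$, we have
\begin{equation}\label{tV}
t_V(\zeta)=|X|\cdot\langle V,\phi_\zeta\rangle\qquad\text{if $\zeta=1$ or $\zeta$ is regular.}
\end{equation}

\subsection{}\label{linear}

Let $\pi$ be a discrete series representation of $G$. It is the generalized Steinberg representation ${\rm L}(\rho,s)$ attached to a divisor $s$ of $r$ and a cuspidal representation $\rho$ of $\GL_{r/s}(F)$. It contains a maximal simple character, which we may write $\theta^n$.

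The group $\GA$ acts on $\KK(\pi)=\Hom_{J^1}(\kappa',\pi)$. By \cite[Chapters 7 and 8]{BK} and \cite{ScZ}, this representation is irreducible. It is the generalized Steinberg representation whose support consists of $s$ copies of an orbit $[\xi]\subseteq X$ with $m/s$ elements. The pair $(\theta^n,[\xi])$ determines $\pi$ up to unramified twist. We call $[\xi]$ the \emph{parametrizing orbit} of $\pi$.

The multiplicity of $\KK(\pi)$ in $R_\xi$ is $\pm1$. Writing $t_\pi$ for $t_{\KK(\pi)}$, we get
\begin{equation}\label{tpi}
t_\pi=\pm\sum_{\xi_1\in[\xi]}\xi_1.
\end{equation}
In particular $t_\pi(1)\neq0$.

\section{Parameters of genuine representations}

Let $\pit$ be an irreducible genuine representation of $\Gt$. Fix a splitting $\mathbf s$ over $J$, and use it to make $J$ act on $\pit$. Then
\[
\KK(\pit)=\Hom_{J^1}(\kappa,\pit)
\]
is a finite dimensional representation of $\GA$, which is nonzero if and only if $\theta$ occurs in $\pit$. We write $t_{\pit}$ for $t_{\KK(\pit)}$. Changing $\mathbf s$ twists $\KK(\pit)$ by a character of order dividing $n$.

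The next result is the form of a standard intertwining argument, \cite[5.3.2]{BK}, that we need for covers. Compare \cite{Z2}.

\begin{prop}\label{unique}
The multiset $(\supp\sigma)^n$ is the same for all irreducible constituents $\sigma$ of $\KK(\pit)$. It does not depend on $\mathbf s$.
\end{prop}

\begin{proof}
Let $\sigma_1,\sigma_2$ be two constituents. As $\pit$ is irreducible, some element of $\Gt$, above $g\in G$ say, intertwines the genuine representations defined by $\kappa\otimes\sigma_1$ and $\kappa\otimes\sigma_2$. On $J\cap{}^gJ$, the splitting $\mathbf s$ and its conjugate differ by a character $\chi$ with $\chi^n=1$. So there is a nonzero $J\cap{}^gJ$-homomorphism
\[
\kappa\otimes\sigma_1\to\chi\otimes{}^g(\kappa\otimes\sigma_2).
\]
The character $\chi$ is trivial on pro-$p$ subgroups, so $g$ intertwines $\eta$ and lies in $JB^\times J$. By the Cartan decomposition of $B^\times$, we may assume that $g$ is a diagonal matrix in $B^\times$ with entries $\varpi_E^{a_1},\dots,\varpi_E^{a_m}$, where $\varpi_E$ is a uniformizer and $a_1\geqslant\dots\geqslant a_m$.

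By \ref{simple}(1), our homomorphism has the form $\Phi\otimes v$, where $\Phi$ spans the intertwining space of $\eta$ at $g$. Since $g$ intertwines $\kappa$, so does $\Phi$. Therefore
\begin{equation}\label{inter}
v\circ\sigma_1(x)=\chi(x)\,\sigma_2(g^{-1}xg)\circ v,\qquad x\in J\cap{}^gJ.
\end{equation}

Let $M$ be the block diagonal subgroup of $\GL_m$ which centralizes $g$, and let $U$ and $U^-$ be the corresponding upper and lower unipotent radicals. We apply \eqref{inter} three times.
\begin{itemize}
\item For $x\in U^-(\Oo_E)$, the element $g^{-1}xg$ is trivial in $\GA$. So $v$ factors through the $U^-(\ee)$-coinvariants of $\sigma_1$.
\item For $x\in gU(\Oo_E)g^{-1}$, the element $x$ is trivial in $\GA$. So $v$ takes values in the $U(\ee)$-invariants of $\sigma_2$.
\item For $x\in M(\Oo_E)$, we find that $v$ is $M(\ee)$-equivariant up to the character $\chi$.
\end{itemize}
Thus Harish-Chandra restrictions of $\sigma_1$ and $\sigma_2$ to $M(\ee)$ share a constituent, up to twisting by $\chi$. Being trivial on unipotent elements, $\chi$ is given on each block of $M(\ee)$ by $\chi_i\circ\det$, with $\chi_i^n=1$. Hence $(\supp\sigma_1)^n=(\supp\sigma_2)^n$. A change of $\mathbf s$ is a twist of the same kind.
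\end{proof}

\begin{defi}\label{defpar}
A \emph{parameter} of $\pit$, relative to $\theta$, is a character $\alpha\in X$ such that some constituent of $\KK(\pit)$ has support $(\alpha,\alpha^{q_E},\dots,\alpha^{q_E^{m-1}})$.
\end{defi}

\begin{coro}\label{shape}
Assume that $t_{\pit}(1)\neq0$. Then $\pit$ has a parameter $\alpha$, the orbit $[\alpha^n]$ does not depend on $\alpha$, and there is a constant $A$ such that
\[
t_{\pit}(\zeta^n)=A\sum_{\xi_1\in[\alpha^n]}\xi_1(\zeta),\qquad\zeta\in\kk^\times.
\]
\end{coro}

\begin{proof}
By \eqref{series}, every character occurring in $t_{\pit}$ is a parameter, and there is at least one. By Proposition \ref{unique}, the $n$-th powers of all parameters lie in a single orbit. The function $\zeta\mapsto t_{\pit}(\zeta^n)$ is therefore a linear combination of the characters in that orbit. It is invariant under $\Gal(\kk/\ee)$, so the coefficients are equal.
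\end{proof}

\section{Linked types and test functions}

In this section $\zeta$ is an element of $\kk^\times$ such that
\begin{equation}\label{good}
\text{$\zeta=1$\quad or\quad $\zeta^n$ is regular.}
\end{equation}
In both cases $\zeta$ and $\zeta^n$ have the same centralizer in $G$.

\subsection{}

Let $J(\zeta)$ be the set of $x\in J$ such that $x_s$ is conjugate to $\zeta$ in $J$. Its elements are $n$-generic. Since $J^1$ is a pro-$p$ group, the Schur--Zassenhaus theorem shows that $J(\zeta)$ is the inverse image of the set of elements of $\GA$ whose semisimple part is conjugate to $\zeta$. If $\zeta$ is regular, each element of $J(\zeta)$ is $J$-conjugate to $\zeta u$ for some $u\in J^1_K$.

We inflate $\phi_\zeta$ to $J$ and define a locally constant function on $G$, supported in $J(\zeta)$, by
\[
f_\zeta(x)=\overline{\tr\kappa'(x)}\,\phi_\zeta(x)\quad\text{for $x\in J$},\qquad f_\zeta(x)=0\quad\text{for $x\notin J$}.
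\]

\begin{lemm}\label{power}
The map $x\mapsto x^n$ is a measure preserving bijection from $J(\zeta)$ to $J(\zeta^n)$, and
\[
\overline{\tr\kappa(x^n)}\,\phi_{\zeta^n}(x^n)=f_\zeta(x),\qquad x\in J(\zeta).
\]
\end{lemm}

\begin{proof}
Let $J'\subseteq J^1$ be an open normal subgroup of $J$. For an element of order prime to $p$, the centralizer in $J/J'$ is the image of the centralizer in $J$. So $\zeta$ and $\zeta^n$ have the same centralizer in $J/J'$, and the $n$-th power map is a bijection between their conjugacy classes. It also permutes the $p$-elements of each centralizer. By uniqueness of the Jordan decomposition, it is a bijection from $J(\zeta)/J'$ to $J(\zeta^n)/J'$. As $J'$ is arbitrary, the first assertion follows.

If $\zeta=1$, the image of $x$ in $\GA$ is unipotent and has the same Jordan type as its $n$-th power. Thus $\phi_1(x^n)=\phi_1(x)$, and we apply Lemma \ref{adams}(a). Otherwise $\phi_{\zeta^n}(x^n)=\phi_\zeta(x)=1$, and we apply Lemma \ref{adams}(b).
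\end{proof}

\subsection{}

Let $\lambda$ be an irreducible representation of a compact open subgroup of a general linear group, and suppose that every irreducible representation containing $\lambda$ is cuspidal. Then $\overline{\tr\lambda}$, extended by zero, is a supercusp form. By the Selberg principle \cite[Theorem 29]{HC}, its orbital integrals vanish at all regular semisimple elements which are not elliptic. We call a function with this last property \emph{cuspidal}.

\begin{lemm}\label{cusp}
The function $f_\zeta$ is cuspidal.
\end{lemm}

\begin{proof}
Suppose that $\zeta=1$. Let $\sigma$ be any irreducible cuspidal representation of $\GA$. On unipotent elements its character is $(-1)^{m-1}\phi_1$, whatever its Green parameter. So $(-1)^{m-1}f_1$ is the product of the function $\overline{\tr(\kappa'\otimes\sigma)}$ by the characteristic function of the set of pro-unipotent elements of $G$. The first factor is cuspidal by \ref{simple}(3), and the second is invariant under conjugation. Hence $f_1$ is cuspidal.

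Suppose now that $\zeta$ is regular. It suffices to consider a regular semisimple element $x=\zeta u$ with $u\in J^1_K$. Its centralizer in $G$ is the centralizer of $u$ in $G_K$. If $g^{-1}xg\in J(\zeta)$, then $g^{-1}\zeta g$ is $J$-conjugate to $\zeta$, so $g\in G_KJ$.

As $f_\zeta$ is invariant under conjugation by $J$, its orbital integral at $x$ is a constant multiple of the orbital integral at $u$, in $G_K$, of the function equal to $f_\zeta(\zeta v)$ for $v\in J^1_K$ and to zero elsewhere. This function is $\epsilon_0\,\overline{\tr\eta_K^\gamma}$, which is cuspidal on $G_K$ by Paragraph \ref{glaub}. Finally, $x$ is elliptic in $G$ if and only if $u$ is elliptic in $G_K$.
\end{proof}

\section{Application to the metaplectic correspondence}

\subsection{}

For a regular semisimple $x\in G$, let $\Delta(x)$ be the square root of the absolute value of its Weyl discriminant. We write $\tr\pi$ and $\tr\pit$ for characters. They are locally integrable functions, by Harish-Chandra's theorem and its extension to covers \cite{Li}.

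We use the following results of Flicker and Kazhdan \cite[\S\S12, 26, 27]{FK}. They are to be read together with the fundamental lemma of Waldspurger \cite{Wa}; see also the account in \cite{Z1}. When $x^n$ is regular semisimple, one defines
\[
x^*=\upsilon(x)\,x^{[n]},
\]
where $\upsilon(x)$ is a certain sign, equal to $1$ if $n$ is odd. It has the following two properties.
\begin{enumerate}
\item[(FK1)] Let $\mathbf 1$ be the characteristic function of $\GL_r(\Oo)$. Let $\widetilde{\mathbf 1}$ be the genuine function supported above $\GL_r(\Oo)$ and equal to $1$ on its standard splitting. Then the orbital integral of $\widetilde{\mathbf 1}$ at $x^*$ is a positive multiple of that of $\mathbf 1$ at $x$.
\item[(FK2)] For each genuine discrete series representation $\pit$ of $\Gt$, there are a unique discrete series representation $\pi$ of $G$ and a constant $c\neq0$ such that
\[
\Delta(x^n)\,\tr\pit(x^*)=c\,\Delta(x)\,\tr\pi(x)
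\]
for all elliptic $x$ such that $x^n$ is regular semisimple.
\end{enumerate}
We need neither the value of $c$ nor the formula for $\upsilon$.

\begin{lemm}\label{relation}
Let $\pi$ be the lift of $\pit$. For every compact, $n$-generic, elliptic regular $x\in G$, we have
\begin{equation}\label{R}
\tr\pit(x^{[n]})=c\,\tr\pi(x).
\end{equation}
\end{lemm}

\begin{proof}
Since $x_s$ and $x_s^n$ have the same centralizer, they generate the same $F$-algebra. Having finite order prime to $p$, each generates the maximal order of this algebra over $\Oo$. Also $x_u$ and $x_u^n$ generate the same closed subgroup. It follows that $\Oo[x]=\Oo[x^n]$. In particular $x^n$ is regular semisimple, and $x$ and $x^n$ stabilize the same lattices.

Let $a$ be the ratio of two eigenvalues of $x$. If $|1-a|<1$, then $|1-a^n|=|1-a|$ because $n$ is a unit. Otherwise both absolute values are $1$, because $x$ is $n$-generic. Thus $\Delta(x^n)=\Delta(x)$.

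For $g\in G$, the element $y=g^{-1}xg$ lies in $\GL_r(\Oo)$ if and only if $y^n$ does, and then $\widetilde{\mathbf 1}(y^{[n]})=1$. So the orbital integrals of $\widetilde{\mathbf 1}$ at $x^{[n]}$ and of $\mathbf 1$ at $x$ are both positive. By (FK1) we get $\upsilon(x)=1$, and (FK2) becomes \eqref{R}.
\end{proof}

\subsection{}

Let $\pit$ be a genuine discrete series representation with lift $\pi$. Choose a maximal simple character $\theta$ such that $\theta^n$ occurs in $\pi$. We do not know yet that $\theta$ occurs in $\pit$.

\begin{prop}\label{key}
For every $\zeta$ satisfying \eqref{good}, we have $t_{\pit}(\zeta^n)=c\,t_\pi(\zeta)$.
\end{prop}

\begin{proof}
Give $J$ volume $1$. For an irreducible representation $\sigma$ of $\GA$, the multiplicity of $\sigma$ in $\KK(\pit)$ is that of $\kappa\otimes\sigma$ in $\pit$. So \eqref{tV} gives
\[
|X|^{-1}\,t_{\pit}(\zeta^n)=\int_{J(\zeta^n)}\tr\pit(\mathbf s(y))\,\overline{\tr\kappa(y)}\,\phi_{\zeta^n}(y)\,dy.
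\]
We substitute $y=x^n$, using Lemma \ref{power} and the identity $\mathbf s(x^n)=x^{[n]}$. We obtain the first of the two formulas
\[
|X|^{-1}\,t_{\pit}(\zeta^n)=\int_G\tr\pit(x^{[n]})\,f_\zeta(x)\,dx,
\qquad
|X|^{-1}\,t_\pi(\zeta)=\int_G\tr\pi(x)\,f_\zeta(x)\,dx,
\]
and the second follows directly from \eqref{tV}. Both integrals converge absolutely.

The function $x\mapsto\tr\pit(x^{[n]})$ is invariant under conjugation by $G$. We may therefore apply the Weyl integration formula to both integrals. By Lemma \ref{cusp}, only elliptic classes meeting $J(\zeta)$ contribute. These classes are compact and $n$-generic, so \eqref{R} holds on them.
\end{proof}

\begin{theo}\label{wild}
A maximal simple character $\theta_1$ occurs in $\pit$ if and only if $\theta_1^n$ occurs in $\pi$. These characters form a single conjugacy class in $G$.
\end{theo}

\begin{proof}
By Proposition \ref{key} and \eqref{tpi}, we have $t_{\pit}(1)=c\,t_\pi(1)\neq0$. Thus $\KK(\pit)\neq0$, and $\theta$ occurs in $\pit$. This applies to every $\theta$ such that $\theta^n$ occurs in $\pi$.

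Conversely, suppose that $\theta_1$ occurs in $\pit$. Then $\theta_1$ and $\theta$ intertwine in $\Gt$. They also intertwine in $G$, because splittings over pro-$p$ groups are unique. By \ref{simple}(4) they are conjugate, and so $\theta_1^n$ occurs in $\pi$.
\end{proof}

\section{The correspondence up to unramified twist}

\subsection{}

Proposition \ref{key} gives no information at the elements $\zeta\neq1$ whose $n$-th power is not regular. We show that they are not needed.

Zsigmondy's theorem \cite{Zs} states that, for integers $q,N\geqslant2$, there is a prime $\ell$ such that $q$ has order exactly $N$ modulo $\ell$. The exceptions are $(q,N)=(2,6)$, and $N=2$ with $q+1$ a power of $2$.

\begin{lemm}\label{zsig}
Let $O_1,O_2$ be two $\Gal(\kk/\ee)$-orbits in $X$, and let $A_1,A_2\in\CC$ with $A_2\neq0$. Suppose that the function
\[
\delta=A_1\sum_{\xi\in O_1}\xi-A_2\sum_{\xi\in O_2}\xi
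\]
vanishes at every $\zeta$ satisfying \eqref{good}. Then $O_1=O_2$.
\end{lemm}

\begin{proof}
If $N=1$, every element is regular, so $\delta=0$ and we are done. Assume that $N\geqslant2$. Note that $q\geqslant3$, since $n$ divides $q-1$. We first find a subgroup $Y$ of $\kk^\times$ outside which $\delta$ vanishes.

Suppose that $q$ has order $N$ modulo a prime $\ell$. Then $\ell>N$, and $\ell$ does not divide $n$. If $\ell$ divides the order of $\zeta$, it divides that of $\zeta^n$, which is therefore regular. We take for $Y$ the subgroup of elements of order prime to $\ell$. Its index is greater than $N$.

If there is no such prime, then $N=2$, and we take $Y=\{\zeta:\zeta^n\in\ff\}$. Its index is $(q+1)/\gcd(q+1,n)\geqslant(q+1)/2$. This is greater than $N$ unless $q=3$, in which case the index is $2$.

Now suppose that $O_1\neq O_2$. From $\delta(1)=0$ we get $A_1|O_1|=A_2|O_2|$. So the coefficients $A_1$ and $-A_2$ are nonzero and distinct. For every character $\nu\in X$ trivial on $Y$ we have $\nu\delta=\delta$. Comparing coefficients, we see that each $O_i$ is stable under multiplication by all such $\nu$. Hence
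\[
[\kk^\times:Y]\leqslant|O_i|\leqslant N.
\]
This leaves only the case $q=3$, $N=2$. There $O_i=\{\xi,\xi^3\}$ and $\xi^2$ is the quadratic character. So each $O_i$ consists of the two characters of order $4$, which contradicts $O_1\neq O_2$.
\end{proof}

\begin{theo}\label{main}
Let $\pit$ be a genuine discrete series representation of $\Gt$ with lift $\pi$, and let $\theta$ be a maximal simple character occurring in $\pit$. Then $\pit$ has a parameter $\alpha$ relative to $\theta$. For any such $\alpha$, the parametrizing orbit of $\pi$ relative to $\theta^n$ is $[\alpha^n]$. Moreover
\[
(\supp\sigma)^n=\supp\KK(\pi)
\]
for every irreducible constituent $\sigma$ of $\KK(\pit)$.
\end{theo}

\begin{proof}
By Theorem \ref{wild}, the character $\theta^n$ occurs in $\pi$. Let $[\xi]$ be the parametrizing orbit of $\pi$. We have seen that $t_{\pit}(1)\neq0$, so Corollary \ref{shape} applies. Combining it with \eqref{tpi} and Proposition \ref{key}, we get
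\[
A\sum_{\xi_1\in[\alpha^n]}\xi_1(\zeta)=\pm c\sum_{\xi_1\in[\xi]}\xi_1(\zeta)
\]
for all $\zeta$ satisfying \eqref{good}. Lemma \ref{zsig} gives $[\xi]=[\alpha^n]$. The last assertion follows from Proposition \ref{unique}.
\end{proof}

\subsection{}

We keep the notation of Theorem \ref{main}.

\begin{coro}\label{cons}
\begin{enumerate}
\item The lift has the form ${\rm L}(\rho,s)$ with $s=m/|[\alpha^n]|$.
\item If parameters are measured with the $\beta$-extensions whose determinant has $p$-power order, the correspondence is $\alpha\mapsto\alpha^n$ for odd $n$, and $\alpha\mapsto\alpha^n\epsilon$ for even $n$.
\item Let $\pi^\flat$ be a cuspidal representation of $G$ containing $\theta$. The Langlands parameters of $\pi$ and $\pi^\flat$ satisfy $\tr\varphi_\pi(w)=\tr\varphi_{\pi^\flat}(w^n)$ for all $w$ in the wild inertia group.
\end{enumerate}
\end{coro}

\begin{proof}
Assertion (1) follows from Paragraph \ref{linear}. For (2), passing from $\kappa$ to $\kappa_0$ multiplies parameters by $\epsilon$ on both sides. The correspondence becomes $\alpha\mapsto(\alpha\epsilon)^n\epsilon$.

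For (3), the cuspidal representation $(\pi^\flat)^\gamma$ contains $\theta^n$, so it has the same endo-class as $\pi$. By the ramification theorem \cite{BH4}, the two Langlands parameters have the same restriction to wild inertia. The Langlands correspondence commutes with $\gamma$ up to unramified twist \cite{He}. Finally, $\gamma$ raises the eigenvalues of $\varphi_{\pi^\flat}(w)$ to the power $n$.
\end{proof}

\begin{rema}
Take $r=n=2$, and let $\pit$ be cuspidal of depth zero with parameter $\alpha$. The lift fails to be cuspidal exactly when $\alpha^{q-1}$ is the quadratic character. In that case $\alpha^2=\chi\circ{\rm N}_{\kk/\ff}$ with $\chi(-1)=-1$, and $\pi$ is a twist of the Steinberg representation by an odd character. This agrees with the known lift of the odd Weil representations \cite{Fl}.
\end{rema}

\section{The case of Savin's covers}\label{savin}

Let $\widetilde F$ be a central extension of $F^\times$ by a finite cyclic group of order prime to $p$, equipped with a faithful character. Assume that the inverse image of $F^{\times n}$ is central, and that a splitting over $\Oo^\times$ is given. Let $G^\sharp$ be the fibre product of $\Gt$ and $\widetilde F$ over $F^\times$, formed with the determinant. A representation of $G^\sharp$ is genuine if both central kernels act by their fixed characters.

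Savin's cover of degree $n_0\geqslant3$ is defined by the square of the untwisted Kazhdan--Patterson cocycle, multiplied by $(\det,\det)_{n_0}^{-1}$. When $n_0$ divides $q-1$, its genuine representations are thus those of a group $G^\sharp$, with $n=n_0/\gcd(n_0,2)$.

Fix an irreducible genuine representation $\tau$ of $\widetilde F$ having a nonzero vector fixed by $\Oo^\times$. It has finite dimension. If $\pi^\sharp$ is a genuine discrete series representation of $G^\sharp$, then $\pi^\sharp\otimes\tau^\vee$ is a finite direct sum of genuine discrete series representations of $\Gt$. We define $\KK(\pi^\sharp)$ and the parameters of $\pi^\sharp$ as before.

\begin{prop}
All summands of $\pi^\sharp\otimes\tau^\vee$ have the same lift $\pi$. Theorems \ref{wild} and \ref{main} hold for the pair $(\pi^\sharp,\pi)$.
\end{prop}

\begin{proof}
Let $G_0$ be the subgroup of $G$ made of the elements with determinant in $F^{\times n}$. Above $G_0$, the representation $\tau$ is scalar. So the restrictions of the summands to the inverse image of $G_0$ have the same irreducible constituents. By Clifford theory, any two summands differ by a twist by a character of $G/G_0$. Such a character is trivial on $n$-th powers, so by (FK2) the twist does not change the lift.

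The restriction of $\tau$ to $\Oo^\times$ is a sum of conjugates of the trivial character. These have order dividing $n$, because the commutators of $\widetilde F$ do. Consequently the direct sum of the $\KK(\pit)$, over the summands $\pit$, is a sum of twists of $\KK(\pi^\sharp)$ by characters of $\GA$ of order dividing $n$. Such twists affect neither the occurrence of $\theta$ nor the $n$-th power of a support. The two theorems for $\pi^\sharp$ therefore follow from those for the summands.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} C.~Blondel, \emph{Les repr\'esentations supercuspidales des groupes m\'etaplectiques sur $\GL(2)$ et leurs caract\`eres}, M\'em. Soc. Math. France 18 (1985).

\bibitem{B2} C.~Blondel, \emph{Uniqueness of Whittaker model for some supercuspidal representations of the metaplectic group}, Compositio Math. 83 (1992).

\bibitem{BH1} C.~J.~Bushnell and G.~Henniart, \emph{Local tame lifting for $\GL(N)$, I: simple characters}, Publ. Math. IH\'ES 83 (1996).

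\bibitem{BH4} C.~J.~Bushnell and G.~Henniart, \emph{Local tame lifting for $\GL(n)$, IV: simple characters and base change}, Proc. London Math. Soc. 87 (2003).

\bibitem{BH3} C.~J.~Bushnell and G.~Henniart, \emph{The essentially tame local Langlands correspondence, III: the general case}, Proc. London Math. Soc. 101 (2010).

\bibitem{BHJL} C.~J.~Bushnell and G.~Henniart, \emph{The essentially tame Jacquet--Langlands correspondence}, Pure Appl. Math. Q. 7 (2011).

\bibitem{BHI} C.~J.~Bushnell and G.~Henniart, \emph{Intertwining of simple characters in $\GL(n)$}, Int. Math. Res. Not. (2013).

\bibitem{BK} C.~J.~Bushnell and P.~C.~Kutzko, \emph{The admissible dual of $\GL(N)$ via compact open subgroups}, Ann. of Math. Studies 129, Princeton, 1993.

\bibitem{Da} J.-F.~Dat, \emph{Un cas simple de correspondance de Jacquet--Langlands modulo $\ell$}, Proc. London Math. Soc. 104 (2012).

\bibitem{DF} J.-F.~Dat and J.~Fintzen, \emph{Parametrization and reduction to depth zero of $\overline{\mathbf Z}[1/p]$-blocks of tame $p$-adic groups}, arXiv:2602.12333.

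\bibitem{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).

\bibitem{Do} A.~Dotto, \emph{The inertial Jacquet--Langlands correspondence}, J. Reine Angew. Math. 784 (2022).

\bibitem{Fl} Y.~Flicker, \emph{Automorphic forms on covering groups of $\GL(2)$}, Invent. Math. 57 (1980).

\bibitem{FK} Y.~Flicker and D.~Kazhdan, \emph{Metaplectic correspondence}, Publ. Math. IH\'ES 64 (1986).

\bibitem{Gr} J.~A.~Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. 80 (1955).

\bibitem{HC} Harish-Chandra, \emph{Harmonic analysis on reductive $p$-adic groups}, Lecture Notes in Math. 162, Springer, 1970.

\bibitem{HKSS} D.~Helm, R.~Kurinczuk, D.~Skodlerack and S.~Stevens, \emph{Block decompositions for $p$-adic classical groups and their inner forms}, arXiv:2405.13713.

\bibitem{He} G.~Henniart, \emph{Sur la conjecture de Langlands locale pour $\GL_n$}, J. Th\'eor. Nombres Bordeaux 13 (2001).

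\bibitem{KP} D.~Kazhdan and S.~J.~Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984).

\bibitem{Li} W.-W.~Li, \emph{La formule des traces pour les rev\^etements de groupes r\'eductifs connexes, II: analyse harmonique locale}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).

\bibitem{MS} A.~M\'{\i}nguez and V.~S\'echerre, \emph{Correspondance de Jacquet--Langlands locale et congruences modulo $\ell$}, Invent. Math. 208 (2017).

\bibitem{Sa} G.~Savin, \emph{Local Shimura correspondence}, Math. Ann. 280 (1988).

\bibitem{ScZ} P.~Schneider and E.-W.~Zink, \emph{$K$-types for the tempered components of a $p$-adic general linear group}, J. Reine Angew. Math. 517 (1999).

\bibitem{SS} V.~S\'echerre and S.~Stevens, \emph{Towards an explicit local Jacquet--Langlands correspondence beyond the cuspidal case}, Compositio Math. 155 (2019).

\bibitem{SZ} A.~J.~Silberger and E.-W.~Zink, \emph{The characters of the generalized Steinberg representations of finite general linear groups on the regular elliptic set}, Trans. Amer. Math. Soc. 352 (2000).

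\bibitem{Wa} J.-L.~Waldspurger, \emph{Sur les int\'egrales orbitales tordues pour les groupes lin\'eaires: un lemme fondamental}, Canad. J. Math. 43 (1991).

\bibitem{Z1} J.~Zou, \emph{Local metaplectic correspondence and applications}, Math. Z. 305 (2023).

\bibitem{Z2} J.~Zou, \emph{Simple type theory for metaplectic covers of $\GL(r)$ over a non-archimedean local field}, preprint, 2023.

\bibitem{Zs} K.~Zsigmondy, \emph{Zur Theorie der Potenzreste}, Monatsh. Math. Phys. 3 (1892).

\end{thebibliography}

\end{document}
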